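\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\kl}{\mathcal L}
\newcommand{\kf}{\mathcal F}
\newcommand{\kh}{\mathcal H}
\newcommand{\kq}{\mathcal Q}
\newcommand{\shom}{\mathcal{H}om}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}

\title{Half-canonical rings in genus two via a binary form}
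\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coughlan, Franciosi, Pardini and Rollenske showed that the half-canonical ring
of a generalised Gorenstein spin structure on a reduced curve of genus two with
ample canonical bundle has one of five formats. We give a short proof of this
theorem and of its converse. All five formats come from a hyperbolic basis for a
symmetric bilinear form of rank two.
\end{abstract}
\subjclass[2020]{14H42; 14H45, 14H20}
\keywords{theta-characteristic, Gorenstein curve, graded ring, binary form}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theta-characteristic on a smooth curve is a square root of the canonical
bundle. On the genus two curve $u^2=f(y_1,y_2)$ there are sixteen of them, one
for each way of splitting the sextic $f$ into two factors $a,b$ of odd degree
\cite[Ch.~IIIa]{Mum84}. The corresponding section ring is obtained by adjoining
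$\sqrt a$ and $\sqrt b$ to $\IC[y_1,y_2]$; compare \cite[\S4]{Rei90}.

Coughlan, Franciosi, Pardini and Rollenske \cite{CFPR23} introduced the following
extension to a Gorenstein curve $C$. A \emph{generalised Gorenstein spin (ggs)
structure} consists of a rank one torsion-free sheaf $\kl$ with $\chi(\kl)=0$ and
a generically bijective map $\mu\colon\kl\otimes\kl\to\omega_C$. Its
\emph{half-canonical ring} has the spaces $H^0(\omega_C^n)$ in even degrees and
the spaces $H^0(\kl\otimes\omega_C^n)$ in odd degrees.

\begin{rem}
Such structures appear when the canonical sheaf of a $2$-Gorenstein stable
surface is restricted to a canonical curve. The theorem below is used in this
way in \cite{CFPR24} to compute canonical rings of surfaces with $K^2=1$ and
$\chi=3$.
\end{rem}

Invertible theta-characteristics on singular curves were studied by Harris
\cite{Har82}, and self-dual torsion-free sheaves by Piontkowski \cite{Pio07}. For
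an integral curve of genus two and invertible $\kl$, the ring was computed in
\cite[\S3.1]{FPR17}. The general reduced case is the main result of
\cite{CFPR23}. We call a curve of genus two with ample canonical bundle of
type~A if $|\omega_C|$ is base point free, and of type~B otherwise. The
equations and the precise statement are in Theorem~\ref{thm: main}.

\begin{thmintro}[\cite{CFPR23}]
On a reduced Gorenstein curve of genus two with ample canonical bundle, every ggs
structure has $h^0(\kl)\le2$. The format of its half-canonical ring depends only
on $h^0(\kl)$ and on the type of the curve:
\begin{center}
\begin{tabular}{cccc}
\toprule
$h^0(\kl)$ & $0$ & $1$ & $2$\\
\midrule
type A & $A(0)$ & $A(1)$ & \\
type B & $B(0)$ & $B(1)$ & $B(2)$\\
\bottomrule
\end{tabular}
\end{center}
Conversely, every ring in one of these formats is such a half-canonical ring.
\end{thmintro}

The proof in \cite{CFPR23} describes the singularities of $C$, writes $\kl$ as
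the direct image of a line bundle on a partial normalisation, and proves a
vanishing theorem that bounds the degrees of the generators. For type~B it also
linearises $\kl$ with respect to the bicanonical involution. It then finds
generators and relations degree by degree in each of the five cases. For $B(0)$
and $B(1)$ the list of relations is shown to be complete by computing a Hilbert
series.

The proof given here needs none of these steps. The canonical ring is a quadratic
extension $T\oplus Tu$ of a very simple ring $T$. The odd part of the
half-canonical ring consists of one (type~A) or two (type~B) free modules of rank
two over polynomial rings. On each of them, taking the coefficient of $u$ in a
product gives a symmetric bilinear form, which has a hyperbolic basis $z,t$ for
degree reasons. Associativity then forces the whole multiplication table:
\[
z^2=ya,\qquad zt=yu,\qquad t^2=yb,\qquad uz=at,\qquad ut=bz,
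\]
where $ab$ is the branch form and $y=1$ in type~A. This calculation,
Proposition~\ref{prop: key}, covers all five cases. Since we obtain a basis of
the ring, we also see at once that there are no other relations, and the converse
can be proved for all formats together.

The ingredients have a long history. Viewing the direct image of a
theta-characteristic as an orthogonal bundle goes back to Mumford
\cite{Mum71}. For the dictionary between modules on double covers and binary
quadratic forms see Wood \cite{Woo11} and Erman--Wood \cite{EW11}. The geometry
in Section~\ref{sec: curves} is known from \cite{Cat82} and
\cite[\S3]{CFPR23}, and the failure of $\kl$ to be invertible at a separating
node is in \cite[\S4]{CFPR23}. We prove what we need of all this directly, and
quote only the general facts recalled in Section~\ref{sec: prelim}.

\section{Notation and preliminary results}\label{sec: prelim}

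\subsection{Set-up}
A \emph{curve} is a reduced projective scheme of pure dimension one over $\IC$,
and its \emph{genus} is $p_a=1-\chi(\ko)$. We write $\omega=\omega_C$ for the
dualising sheaf. A coherent sheaf is \emph{torsion-free} if it has no non-zero
subsheaf with finite support. It has \emph{rank one} if this is so at every
generic point. The symbols $i,j$, when they occur together, satisfy
$\{i,j\}=\{1,2\}$.

\subsection{Weighted projective spaces}\label{ssec: wps}
Let $R$ be a graded quotient of a polynomial ring with positive weights, not
necessarily well formed. Assume that $R$ is Cohen--Macaulay of dimension two. Put
$C=\Proj R\subset\IP$ and $\ko_C(n)=\widetilde{R(n)}$. We use two standard
consequences of graded local cohomology and duality, see \cite{GW78} and
\cite[\S3.6]{BH93}.
\begin{itemize}
\item[(a)] Each $\ko_C(n)$ is torsion-free, and $H^0(\ko_C(n))=R_n$.
\item[(b)] If $R$ is a complete intersection of degrees $e_k$ in variables of
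weights $w_l$, then $\omega_C\cong\ko_C(\sum e_k-\sum w_l)$.
\end{itemize}
A \emph{unit of degree $n$} at a point of $C$ is a fraction of degree $n$ whose
numerator and denominator are homogeneous and do not vanish there. Multiplication
by it locally identifies $\ko(m)$ with $\ko(m+n)$, both on $\IP$ and on $C$.
Hence:
\begin{itemize}
\item[(c)] Near a point with a unit of degree $n$, the sheaf $\ko_C(n)$ is
invertible. Moreover the surjection $\ko_\IP(n)|_C\to\ko_C(n)$ and the products
$\ko_C(m)\otimes\ko_C(n)\to\ko_C(m+n)$ are isomorphisms there.
\end{itemize}

\subsection{Torsion-free sheaves on curves}
Let $\kf$ be torsion-free, possibly supported on a subcurve, and put
$\kf^*=\shom(\kf,\omega)$. Then $\mathcal{E}xt^1(\kf,\omega)=0$ and
$\kf^{**}=\kf$ by \cite[Thm.~3.3.10]{BH93}, so Serre duality gives
\begin{equation}\label{eq: duality}
\chi(\kf^*)=-\chi(\kf).
\end{equation}
If $\kf$ has rank one on a subcurve $B$ and $\kh$ is a line bundle, the
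Riemann--Roch formula reads $\chi(\kf\otimes\kh)=\chi(\kf)+\deg\kh|_B$.

The next lemma is the usual Koszul argument for a base point free pencil.

\begin{lem}\label{lem: free}
Let $\kf$ be coherent, let $\kh$ be a line bundle, and assume that the grading of
$N=\bigoplus_{n\in\IZ}H^0(\kf\otimes\kh^n)$ is bounded below. Let $s_1,s_2$ be
sections of positive powers of $\kh$ without common zero on the support of $\kf$.
Then $N$ is a free graded module over the polynomial ring $P$ in two variables
acting as $s_1,s_2$.
\end{lem}

\begin{proof}
The Koszul complex of $s_1,s_2$ on $\kf$ is exact, because one of the two
sections is invertible at each point of the support. Twist it and take global
sections. By left exactness $0\to N\to N^{\oplus2}\to N$ is exact, that is,
$\Tor_1^P(N,\IC)=0$. The graded Nakayama lemma now shows that homogeneous lifts
of a basis of $N/(s_1,s_2)N$ form a basis of $N$.
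\end{proof}

\section{Gorenstein curves of genus two and their canonical rings}
\label{sec: curves}

In this section and the next, $C$ is a Gorenstein curve of genus two with
$\omega$ ample. The degree of $\omega$ is two, and it is positive and even on
every connected component, so $C$ is connected. Negative powers of $\omega$ have
no sections. Hence $h^0(\omega)=2$ and $h^0(\omega^n)=2n-1$ for $n\ge2$. Placing
$H^0(\omega^n)$ in degree $2n$, the canonical ring
$S=\bigoplus_nH^0(\omega^n)$ has Hilbert series
\begin{equation}\label{eq: hilbert}
(1+\tau^6)/(1-\tau^2)^2.
\end{equation}

\begin{lem}\label{lem: type B}
If $C$ is of type B, then it has two components $C_1,C_2$, both of genus one.
Their scheme-theoretic intersection is a reduced point $p$, smooth on each of
them. There is a basis $y_1,y_2$ of $H^0(\omega)$ such that $y_i$ vanishes on
$C_j$ and has divisor $p$ on $C_i$.
\end{lem}

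\begin{proof}
Let $q$ be a base point of $|\omega|$, and suppose first that $C$ is irreducible.
Pick a smooth point $r$ which is not a base point, and a basis $s,s'$ of
$H^0(\omega)$ with $s(r)=0$. The zero scheme of $s$ has length two, so it
consists of the reduced points $q$ and $r$. As $s'(q)=0$, the function $s'/s$ is
regular except for a simple pole at $r$. It defines a finite birational morphism
$C\to\IP^1$, which must be an isomorphism. This is absurd.

Thus $C=C_1\cup C_2$, with $\omega$ of degree one on each component and, say,
$q\in C_2$. A non-zero section of $\omega$ vanishing at a second point of $C_2$
vanishes on all of $C_2$. Its zero scheme on $C_1$ is a reduced point $p$, and it
contains the non-empty scheme $C_1\cap C_2$. So $C_1\cap C_2=p$, and the exact
sequence
\begin{equation}\label{eq: glue}
0\to\ko_C\to\ko_{C_1}\oplus\ko_{C_2}\to\IC_p\to0
\end{equation}
gives $p_a(C_1)+p_a(C_2)=2$.

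By duality $p_a(C_i)$ is the dimension of $\Hom(\ko_{C_i},\omega)$, the space of
sections of $\omega$ vanishing on $C_j$. A non-zero such section has zero scheme
$p$ on $C_i$, so this space has dimension at most one. Hence it has dimension one
for both $i$, and we let $y_i$ be a generator. Finally, the reduced point $p$ is
a Cartier divisor on $C_i$, so it is a smooth point of $C_i$.
\end{proof}

The following notation lets us treat the two types together. The degrees of
$y_1,y_2,v$ are $2,2,4$.
\begin{center}
\begin{tabular}{clll}
\toprule
type A & $T=\IC[y_1,y_2]$ & $I=\{0\}$ & $y_0=1$, \ $P_0=T$\\
type B & $T=\IC[y_1,y_2,v]/(y_1y_2)$ & $I=\{1,2\}$ & $P_i=T/(y_j)=\IC[y_i,v]$\\
\bottomrule
\end{tabular}
\end{center}
In both types $T$ has Hilbert series $(1-\tau^2)^{-2}$. For $i\in I$, the ring
$P_i$ is the quotient of $T$ by the annihilator of $y_i$, and $T$ embeds in
$\prod_{i\in I}P_i$. We call a form $f\in T$ of degree $12$ \emph{admissible} if
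$f\neq0$ (type~A), or if $f$ contains the monomial $v^3$ (type~B).

\begin{prop}\label{prop: canonical}
We have $S=T[u]/(u^2-f)$ with $\deg u=6$ and $f$ admissible. In particular, for
$i\in I$ the ideal $y_iS$ is a free $P_i$-module with basis $y_i,y_iu$. In type B
this ideal consists of the sections vanishing on $C_j$.
\end{prop}

Thus our types agree with those of \cite[Prop.~3.3]{CFPR23}.

\begin{proof}
In type~A let $y_1,y_2$ be a basis of $H^0(\omega)$. By Lemma~\ref{lem: free} the
ring $S$ is free over $T$, and by \eqref{eq: hilbert} it has a basis $1,u$ with
$\deg u=6$.

In type~B we have $\omega|_{C_i}\cong\ko_{C_i}(p)$ and $h^0(\ko_{C_i}(np))=n$ for
$n\ge1$. So for $n\ge2$ there is a section of $\omega^n|_{C_i}$ that is non-zero
at $p$. Rescaling these sections and gluing them by \eqref{eq: glue}, we get
$v\in H^0(\omega^2)$ and $u\in H^0(\omega^3)$, both non-zero at $p$. A monomial
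$y_i^kv^lu^\varepsilon$ of given degree with $\varepsilon\in\{0,1\}$ is determined
by $k$, which is its order of vanishing at $p$ on $C_i$. Hence these monomials
are linearly independent on $C_i$. It follows that $T\oplus Tu\to S$ is
injective, hence bijective by \eqref{eq: hilbert}. It also follows that the
kernel of restriction to $C_j$ is $y_iT\oplus y_iTu$.

In both types we complete the square to obtain $u^2=f\in T$. In type~A we have
$f\ne0$ because $S$ is reduced. In type~B all elements of $T$ of degree six vanish
at $p$, so we still have $u(p)\ne0$. Then $f(p)\neq0$, so $f$ contains $v^3$.
\end{proof}

\section{Spin structures and binary forms}

Fix a ggs structure $(\kl,\mu)$ on $C$. Its half-canonical ring is
\[
R=S\oplus M,\qquad M=\bigoplus_{n\in\IZ}H^0(\kl\otimes\omega^n),
\]
where $H^0(\kl\otimes\omega^n)$ has degree $2n+1$ and elements of $M$ are
multiplied by $\mu$. Choose a generator $\theta$ of $\kl$ at the generic points.
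Then $\mu(\theta,\theta)$ generates $\omega$ there, and $R$ embeds in
$K[\theta^{\pm1}]$, where $K$ is the product of the function fields of the
components. So $R$ is commutative, associative and reduced. It vanishes in
negative degrees, since $S$ does and $m^2\in S$ for $m\in M$.

In type~A put $\kl_0=\kl$. In type~B let $\kl_i\subset\kl$ be the subsheaf of
sections that vanish at the generic point of $C_j$. Both $\kl_i$ and $\kl/\kl_j$
are rank one torsion-free sheaves on $C_i$.

\begin{lem}\label{lem: split}
In type B we have $\kl=\kl_1\oplus\kl_2$ and $\chi(\kl_1)=\chi(\kl_2)=0$.
\end{lem}

\begin{proof}
The map $\kl\to\kl^*$ induced by $\mu$ is injective with finite cokernel. By
\eqref{eq: duality} both sheaves have $\chi=0$, so it is an isomorphism. It
identifies $\kl_1$ with the homomorphisms that kill $\kl_2$, as one sees at the
generic points. Therefore
\[
\chi(\kl_1)=\chi\bigl((\kl/\kl_2)^*\bigr)=-\chi(\kl/\kl_2)=\chi(\kl_2),
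\]
and $\kq=\kl/(\kl_1\oplus\kl_2)$ has even Euler characteristic $-2\chi(\kl_1)$.

Now $\kq$ is a quotient of both $\kl/\kl_2$ and $\kl/\kl_1$, so it is a sheaf on
the reduced point $C_1\cap C_2=p$. It is cyclic, because $\kl/\kl_2$ is
invertible at the smooth point $p$ of $C_1$. So its length is even and at most
one. Hence $\kq=0$ and $\chi(\kl_1)=0$.
\end{proof}

In both types we therefore have $M=\bigoplus_{i\in I}M_i$ with
$M_i=\bigoplus_nH^0(\kl_i\otimes\omega^n)$. In type~B the elements of $M_i$
vanish on $C_j$, so $y_jM_i=M_1M_2=0$. In both types $M_i$ is a $P_i$-module,
stable under $u$, and $M_iM_i\subset y_iS$ by Proposition~\ref{prop: canonical}.

\begin{lem}\label{lem: degrees}
Each $M_i$ is a free $P_i$-module of rank two. The degrees $d\le d'$ of a
homogeneous basis satisfy $d+d'=\deg(y_iu)$. Thus $(d,d')$ is $(3,3)$ or $(1,5)$
in type A, and $(3,5)$ or $(1,7)$ in type B.
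\end{lem}

\begin{proof}
The two variables of $P_i$ have no common zero on the support of $\kl_i$, so
$M_i$ is free by Lemma~\ref{lem: free}. Let $h(n)$ be the dimension of its part
of degree $2n+1$. For $n\gg0$, Riemann--Roch gives $h(n)=2n$ in type~A and
$h(n)=n$ in type~B. On the other hand, if a free $P_i$-module has a basis of odd
degrees $d_1,\dots,d_r$, then counting monomials gives, for $n\gg0$,
\begin{equation}\label{eq: count}
\begin{aligned}
h(n)&=rn+\tfrac12\textstyle\sum_k(3-d_k)&&\text{in type A},\\
h(n)+h(n+1)&=rn+\tfrac12\textstyle\sum_k(5-d_k)&&\text{in type B}.
\end{aligned}
\end{equation}
So $M_i$ has finite rank, and comparing the two expressions gives $r=2$ and
$d+d'=6$ or $8$ respectively. Both degrees are odd and positive.
\end{proof}

We come to the main step.

\begin{prop}\label{prop: key}
For $i\in I$ there are a homogeneous $P_i$-basis $z_i,t_i$ of $M_i$, of degrees
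$d,d'$, and forms $a_i,b_i\in P_i$ such that $f=a_ib_i$ in $P_i$ and
\begin{equation}\label{eq: relations}
z_i^2=y_ia_i,\quad z_it_i=y_iu,\quad t_i^2=y_ib_i,\quad
uz_i=a_it_i,\quad ut_i=b_iz_i.
\end{equation}
\end{prop}

\begin{proof}
For $m,m'\in M_i$ let $\beta(m,m')\in P_i$ be the coefficient of $y_iu$ when
$mm'$ is written in the basis $y_i,y_iu$ of $y_iS$. This is a symmetric
$P_i$-bilinear form, and it lowers degrees by $\deg(y_iu)=d+d'$. It is
non-degenerate, since
\[
m^2=\beta(m,um)\,y_i+\beta(m,m)\,y_iu
\]
and $R$ is reduced.

We claim that there is a basis $z,t$ of degrees $d,d'$ with
$\beta(z,z)=\beta(t,t)=0$ and $\beta(z,t)=1$. Start with any basis of these
degrees. If $d=d'$, the matrix of $\beta$ is constant and non-singular, and the
claim is linear algebra over $\IC$. If $d<d'$, then $\beta(z,z)$ has negative
degree and so vanishes. Hence the constant $\beta(z,t)$ is non-zero. We scale it
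to $1$ and replace $t$ by $t-\frac12\beta(t,t)z$.

In this basis
\[
z^2=y_ia,\qquad zt=y_i(e+u),\qquad t^2=y_ib
\]
for some forms $a,b,e\in P_i$. Multiplying these equations by $u$ gives
$\beta(uz,z)=a$, $\beta(uz,t)=\beta(ut,z)=e$ and $\beta(ut,t)=b$. Every
$m\in M_i$ equals $\beta(m,t)z+\beta(m,z)t$, so
\[
uz=ez+at,\qquad ut=bz+et.
\]
Multiplying the first of these by $z$ gives $y_iau=y_i(2ae+au)$, so $ae=0$ in the
domain $P_i$. As $z^2\ne0$ we have $a\ne0$, and therefore $e=0$. This proves
\eqref{eq: relations}. Finally $fz=u^2z=abz$, so $f=ab$ in $P_i$.
\end{proof}

\section{Half-canonical rings}

\subsection{Statement of the classification}

\begin{thm}[{\cite[Thm.~5.2]{CFPR23}}]\label{thm: main}
Let $(\kl,\mu)$ be a ggs structure on a reduced Gorenstein curve of genus two
with ample canonical bundle, of type $X\in\{A,B\}$. Then $k=h^0(\kl)$ is at most
$2$, and the half-canonical ring is isomorphic to a graded ring of format $X(k)$
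in Table~\ref{tab: rings}.

Conversely, let $R$ be any ring in Table~\ref{tab: rings} and let
$C=\Proj R\subset\IP$. Then $C$ is a reduced Gorenstein curve of genus two, and
$\omega_C\cong\ko_\IP(2)|_C$ is ample. The multiplication of $R$ makes
$\kl=(\ko_\IP(1)|_C)^{\vee\vee}$ into a ggs structure, whose half-canonical ring
is $R$.
\end{thm}

The rings have dimension two. So $A(0)$, $A(1)$ and $B(2)$ are complete
intersections, while $B(0)$ and $B(1)$ have codimension six and four.

\begin{table}[ht]
\caption{The five formats. The subscripts of $f,g,h$ are weighted degrees.}
\label{tab: rings}
\centering\small
\begin{tabular}{ccc}
\toprule
format & variables and degrees & relations\\
\midrule
$A(0)$ & $\begin{pmatrix}y_1&y_2&z_1&z_2\\2&2&3&3\end{pmatrix}$ &
$\begin{gathered}z_1^2=f_6(y_1,y_2),\quad z_2^2=g_6(y_1,y_2)\\
f_6\neq0,\quad g_6\neq0\end{gathered}$\\
\midrule
$A(1)$ & $\begin{pmatrix}x&y&z\\1&2&5\end{pmatrix}$ &
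$z^2=f_{10}(x,y),\quad f_{10}\neq0$\\
\midrule
$B(0)$ &
$\begin{pmatrix}y_1&y_2&z_1&z_2&v&t_1&t_2&u\\2&2&3&3&4&5&5&6\end{pmatrix}$ &
$\begin{gathered}
\rk\begin{pmatrix}y_1&0&z_1&t_1\\0&y_2&z_2&t_2\\z_1&z_2&v&u\\
t_1&t_2&u&g_8\end{pmatrix}\le1\\
g_8(y_1,y_2,v)\text{ contains }v^2\end{gathered}$\\
\midrule
$B(1)$ & $\begin{pmatrix}x&y&w&v&z&u\\1&2&3&4&5&6\end{pmatrix}$ &
$\begin{gathered}
\rk\begin{pmatrix}0&y&w&z\\x&w&v&u\end{pmatrix}\le1\\
z^2=yg_8,\quad zu=wg_8\\
u^2=vg_8+x^4h_8(x,v)\\
g_8(y,v)\text{ contains }v^2\end{gathered}$\\
\midrule
$B(2)$ & $\begin{pmatrix}x_1&x_2&v&u\\1&1&4&6\end{pmatrix}$ &
$\begin{gathered}x_1x_2=0,\quad u^2=f_{12}(x_1,x_2,v)\\
f_{12}\text{ contains }v^3\end{gathered}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{A common presentation}

\begin{defin}
A \emph{factorisation} $F$ consists of a type, an admissible form $f\in T$, and
forms $a_i,b_i\in P_i$ with $f=a_ib_i$ in $P_i$ for each $i\in I$. We require
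$\deg a_i\in\{6,2\}$ in type~A and $\deg a_i\in\{4,0\}$ in type~B.

The ring $R_F$ is the $T$-algebra with generators $u$ and $z_i,t_i$ ($i\in I$),
subject to $u^2=f$, the relations \eqref{eq: relations} and, in type~B,
\begin{equation}\label{eq: cross}
(y_1,z_1,t_1)\cdot(y_2,z_2,t_2)=0.
\end{equation}
It is graded by $\deg u=6$, $\deg z_i=\frac12\deg(y_ia_i)$ and
$\deg t_i=\frac12\deg(y_ib_i)$.
\end{defin}

By \eqref{eq: cross} it does not matter how $a_i,b_i$ are lifted to $T$. Note
that the degrees of $(z_i,t_i)$ are exactly the pairs listed in
Lemma~\ref{lem: degrees}.

\begin{lem}\label{lem: basis}
The even part of $R_F$ is free over $T$ with basis $1,u$. The odd part is the
direct sum over $i\in I$ of free $P_i$-modules with bases $z_i,t_i$.
\end{lem}

\begin{proof}
The relations express any product of two of the generators linearly in
$1,u,z_i,t_i$ ($i\in I$), so these elements span. For independence, fix $i\in I$
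and consider
\[
E_i=P_i[\xi,\eta,\zeta]/(\xi^2-y_i,\ \eta^2-a_i,\ \zeta^2-b_i),
\]
which is free over $P_i$ on the square-free monomials in $\xi,\eta,\zeta$. Map
$T$ onto $P_i$, send $(z_i,t_i,u)$ to $(\xi\eta,\xi\zeta,\eta\zeta)$ and, in
type~B, send $z_j,t_j$ to zero. This respects the relations, so it defines a
homomorphism $R_F\to E_i$. The images of $1,u,z_i,t_i$ are independent over
$P_i$. Hence in any linear relation the coefficients of these four elements
vanish in $P_i$. This holds for all $i\in I$, and $T$ embeds in
$\prod_{i\in I}P_i$.
\end{proof}

\begin{lem}\label{lem: formats}
Up to graded isomorphism, the rings $R_F$ of type A (resp.\ B) are exactly the
rings of the formats $A(k)$ (resp.\ $B(k)$) in Table~\ref{tab: rings}.
\end{lem}

\begin{proof}
We only eliminate redundant variables and change coordinates, and each step can
be reversed.

\smallskip\noindent\emph{Type A.}
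As $y_0=1$, the relation $u=z_0t_0$ eliminates $u$. What remains is
\[
R_F=T[z_0,t_0]/(z_0^2-a_0,\ t_0^2-b_0),\qquad a_0\ne0,\quad b_0\ne0.
\]
If $\deg a_0=6$, this is $A(0)$. If $\deg a_0=2$, choose coordinates with
$a_0=y_1$ and eliminate $y_1=z_0^2$. This gives $A(1)$, with
$(x,y,z)=(z_0,y_2,t_0)$ and $f_{10}=b_0(x^2,y)$. Every form of degree ten in
$x,y$ is a polynomial in $x^2,y$.

\smallskip\noindent\emph{Type B.}
Since $f$ contains $v^3$, the factor $a_i$ is a non-zero constant or contains
$v$. For $c\in\IC^*$, replacing $(z_i,t_i,a_i,b_i)$ by
$(cz_i,c^{-1}t_i,c^2a_i,c^{-2}b_i)$ preserves the relations. So we may assume
that $a_i=1$, in which case we put $\kappa_i=0$, or that $a_i=v+\kappa_iy_i^2$.
Taking $v+\kappa_1y_1^2+\kappa_2y_2^2$ as the new $v$, we get $a_i\in\{1,v\}$.

If $a_i=1$, then $y_i=z_i^2$ and $t_i=uz_i$ can be eliminated. The other three
relations \eqref{eq: relations} of index $i$ then follow from $u^2=f$ and
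\eqref{eq: cross}, and \eqref{eq: cross} reduces to $z_i\cdot(y_j,z_j,t_j)=0$. Up
to exchanging the indices there are three cases.

\begin{itemize}
\item $(a_1,a_2)=(1,1)$. With $x_i=z_i$ the remaining relations are $x_1x_2=0$
and $u^2=f(x_1^2,x_2^2,v)$. Modulo $x_1x_2$, every form of degree twelve is a
polynomial in $x_1^2,x_2^2,v$. This is $B(2)$.

\item $(a_1,a_2)=(v,1)$. Put $(x,y,w,z)=(z_2,y_1,z_1,t_1)$ and $g_8=b_1$. The
only monomials of degree twelve in $T$ that involve $y_2$ are $y_2^2v^2$,
$y_2^4v$ and $y_2^6$. So $f=vg_8(y,v)+x^4h_8(x,v)$ with $h_8$ arbitrary. Besides
$u^2=f$, the remaining relations are
\[
xy=xw=xz=0,\quad w^2=yv,\quad wz=yu,\quad uw=vz,
\]
together with $z^2=yg_8$ and $uz=wg_8$. The six displayed relations are the
minors of the $2\times4$ matrix, so this is $B(1)$.

\item $(a_1,a_2)=(v,v)$. Here $f$ contains neither $y_1^6$ nor $y_2^6$. So
$f=vg_8$ in $T$, and $b_i$ is the image of $g_8$ in $P_i$. In the $4\times4$
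matrix, the $2\times2$ minors of the submatrix with rows and columns $i,3,4$ are
$u^2-f$ and the relations \eqref{eq: relations} of index $i$. The other minors
are $z_1t_2-z_2t_1$ and, up to sign, the nine products in \eqref{eq: cross}. This
is $B(0)$.
\end{itemize}
In the last two cases $f$ contains $v^3$ if and only if $g_8$ contains $v^2$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm: main}]
Propositions~\ref{prop: canonical} and~\ref{prop: key} give a factorisation $F$
of the same type as $C$, and elements of $R$ satisfying $u^2=f$ and
\eqref{eq: relations}. In type~B they satisfy \eqref{eq: cross} as well, since
$y_i,z_i,t_i$ vanish on $C_j$. The resulting homomorphism $R_F\to R$ takes the
bases of Lemma~\ref{lem: basis} to the bases of $S$ and of the $M_i$, so it is an
isomorphism. By Lemma~\ref{lem: formats}, $R$ has one of the formats $X(k)$. Such
a ring has $k$ variables of degree one and no linear relations, so
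$h^0(\kl)=\dim R_1=k$.
\end{proof}

\begin{rem}
Changing the signs of $u$ and of the $t_i$ preserves the relations of $R_F$. So
the bicanonical involution extends to the half-canonical ring. In \cite{CFPR23}
this is an input to the computation for type~B.
\end{rem}

\subsection{The converse}

\begin{proof}[Proof of the second part of Theorem~\ref{thm: main}]
By Lemma~\ref{lem: formats} we may write $R=R_F$. By Lemma~\ref{lem: basis} its
even part is $S=T[u]/(u^2-f)$, and $C=\Proj R=\Proj S$. The same lemma shows that
$R$ is finite and free over $\IC[y_1,y_2]$ in type~A. In type~B it is finite and
free over $\IC[y_1+y_2,v]$, over which $T$ has basis $1,y_1$ and each $P_i$ has
basis $1$. So $R$ is Cohen--Macaulay of dimension two, and we can use the facts
(a)--(c) of Section~\ref{ssec: wps}.

\smallskip\noindent\emph{The curve.}
The ring $S$ embeds in $\prod_{i\in I}P_i[u]/(u^2-f)$. Each factor is reduced,
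because $f$ is non-zero in the domain $P_i$. So $C$ is reduced.

Every point of $C$ has a unit of degree two. Indeed $y_1$ or $y_2$ will do unless
both vanish. This happens only in type~B, and then $u^2=cv^3$ at the point with
$c\neq0$, so that $u/v$ is a unit. By (c), $\ko_C(2)=\ko_\IP(2)|_C$ is
invertible. It is ample, as its powers are the sheaves $\ko_C(2n)$.

Apply (b) to the complete intersection $S$. Since
\[
12-(2+2+6)=2=(4+12)-(2+2+4+6),
\]
we get $\omega_C\cong\ko_C(2)$ in both types. By (a), $h^0(\ko_C)=1$ and
$h^0(\omega_C)=2$. So $C$ is Gorenstein of genus two, with $\omega_C$ ample.

\smallskip\noindent\emph{The spin structure.}
Put $\kl=\ko_C(1)$, which is torsion-free by (a). As $S$ is free over $T$, every
minimal prime of $S$ lies over the kernel of some map $T\to P_i$. So it does not
contain $y_ia_i=z_i^2$. Thus each generic point of $C$ has a unit of odd degree,
and hence one of degree one. By (c), $\kl$ has rank one, and the product
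$\mu\colon\kl\otimes\kl\to\ko_C(2)$ is generically an isomorphism. Also by (c),
$\kl$ is the quotient of $\ko_\IP(1)|_C$ by its torsion, which on a Gorenstein
curve is the double dual.

By (a) and (c) we have $H^0(\omega_C^n)=R_{2n}$ and
$H^0(\kl\otimes\omega_C^n)=R_{2n+1}$, compatibly with multiplication. It remains
to compute $\chi(\kl)$. For $n\gg0$, Lemma~\ref{lem: basis} and \eqref{eq: count}
give
\[
\dim R_{2n+1}+\dim R_{2n+3}=4n+2
\]
in both types. By Riemann--Roch the same sum is $2\chi(\kl)+4n+2$. Hence
$\chi(\kl)=0$, and $(\kl,\mu)$ is a ggs structure with half-canonical ring $R$.
\end{proof}

\begin{thebibliography}{CFPR24}

\bibitem[BH93]{BH93}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Stud. Adv.
Math.~39, Cambridge University Press, 1993.

\bibitem[Cat82]{Cat82}
F.~Catanese, \emph{Pluricanonical-Gorenstein-curves}, in: Enumerative geometry
and classical algebraic geometry (Nice, 1981), Progr. Math.~24, Birkh\"auser,
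1982, 51--95.

\bibitem[CFPR23]{CFPR23}
S.~Coughlan, M.~Franciosi, R.~Pardini and S.~Rollenske, \emph{Half canonical
rings of Gorenstein spin curves of genus two}, arXiv:2312.09671.

\bibitem[CFPR24]{CFPR24}
S.~Coughlan, M.~Franciosi, R.~Pardini and S.~Rollenske, \emph{2-Gorenstein stable
surfaces with $K_X^2=1$ and $\chi(X)=3$}, arXiv:2409.07854.

\bibitem[EW11]{EW11}
D.~Erman and M.~M.~Wood, \emph{Gauss composition for $\IP^1$, and the universal
Jacobian of the Hurwitz space of double covers}, arXiv:1111.0498.

\bibitem[FPR17]{FPR17}
M.~Franciosi, R.~Pardini and S.~Rollenske, \emph{Gorenstein stable surfaces with
$K_X^2=1$ and $p_g>0$}, Math. Nachr. 290 (2017); arXiv:1511.03238.

\bibitem[GW78]{GW78}
S.~Goto and K.~Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan 30
(1978), 179--213.

\bibitem[Har82]{Har82}
J.~Harris, \emph{Theta-characteristics on algebraic curves}, Trans. Amer. Math.
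Soc. 271 (1982), 611--638.

\bibitem[Mum71]{Mum71}
D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole
Norm. Sup. (4) 4 (1971), 181--192.

\bibitem[Mum84]{Mum84}
D.~Mumford, \emph{Tata lectures on theta II}, Progr. Math.~43, Birkh\"auser,
1984.

\bibitem[Pio07]{Pio07}
J.~Piontkowski, \emph{Theta-characteristics on singular curves}, J. London Math.
Soc. (2) 75 (2007), 479--494.

\bibitem[Rei90]{Rei90}
M.~Reid, \emph{Infinitesimal view of extending a hyperplane section --
deformation theory and computer algebra}, in: Algebraic geometry (L'Aquila,
1988), Lecture Notes in Math.~1417, Springer, 1990, 214--286.

\bibitem[Woo11]{Woo11}
M.~M.~Wood, \emph{Gauss composition over an arbitrary base}, Adv. Math. 226
(2011); arXiv:1007.5285.

\end{thebibliography}

\end{document}
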